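\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tn}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ps}{\mathsf p}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Plethysm for Quantum Polynomial Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

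\begin{document}
\maketitle

\begin{abstract}
We construct a composition of quantum polynomial functors which is a flat deformation of the composition of strict polynomial functors. For outer functors of degree $d$ it is defined over $\ZZ[1/d!][[q-1]]$, with no restriction on the inner functor. We deduce that when $q^2$ is a complex root of unity of prime power order $p^r$, a composition in degree $d$ with the classical characters exists if and only if $d<p$. At an arbitrary complex root of unity we settle the degrees two and three, and we determine in all degrees which plethystic operations are differences of summands of tensor powers. We also classify the fields and parameters for which composition exists in every degree. Applications include wreath products inside Hecke algebras and a positivity property of the canonical basis of Fock space.
\end{abstract}

\section{Introduction}

Fix a commutative ring $\kk$ and a unit $q$ of $\kk$, and let $\PP_q=\bigoplus_d\PP_q^d$ be the category of quantum polynomial functors of Hong and Yacobi \cite{HY}. For $q=1$ this is the category of strict polynomial functors \cite{FS}. Such functors can be composed, and on characters composition is the plethysm of symmetric functions:
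\begin{equation}\label{eq:pleth}
\ch(F\circ G)=(\ch F)[\ch G].
\end{equation}
The main problem left open in \cite{HY} is to define composition for other values of $q$. The difficulty, explained in \cite[\S 8]{HY}, is that the braiding on $G\tn G$ has many eigenvalues. Thus the action of the braid group on $G^{\tn d}$ factors through neither a Hecke algebra nor a symmetric group.

In this paper we study when $\PP_q$ itself has a composition satisfying (\ref{eq:pleth}). Over a field, we call a functor $\circ:\PP_q^d\times\PP_q\to\PP_q$ a \textbf{plethysm of degree $d$} if it satisfies (\ref{eq:pleth}), is linear and exact in the first variable, and sends the $d$-th tensor power functor to $G\mapsto G^{\tn d}$. The answer turns out to depend on the prime factors of the order of $q^2$.

We begin with the construction. In Section \ref{sec:sections} we embed $\fS_d$ in a completion of the group algebra of the braid group, inverting only $d!$. This gives a natural action of $\fS_d$ on $G^{\tn d}$. Theorem \ref{thm:main} shows that the resulting composition, for outer degrees at most $N$, is defined over every algebra over
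$$
\cR_N=\ZZ[1/N!][[q-1]].
$$
It is flat and reduces to classical composition at $q=1$. Up to natural isomorphism it is unital, associative, and compatible with tensor products and direct sums.

The control of denominators is what makes the construction reach roots of unity. If $p>N$, a root of unity of $p$-power order is $p$-adically close to $1$, so it makes $\CC$ into an $\cR_N$-algebra. Let $\kk=\CC$, let $q^2$ have order $\ell>1$, and let $p$ be the least prime factor of $\ell$. Theorem \ref{thm:roots} states that, if $\ell$ is a prime power or $d\le3$, then
$$
\PP_q\text{ has a plethysm of degree }d\quad\Longleftrightarrow\quad d<p .
$$
The implication from left to right holds for all $\ell$ and $d$. Here $\PP_q$ is not semisimple, and the inner functor may have any degree, so the existence statement cannot be obtained by transport from $q=1$.

For every $\ell$ and in every degree we also determine which operations exist up to formal differences. By Theorem \ref{thm:operations}, the symmetric functions realized by summands of tensor powers generate exactly the group of integral symmetric functions lying in $\QQ[\ps_k:\gcd(k,\ell)=1]$, where $\ps_k$ is the power sum. Theorem \ref{thm:all} then treats composition on the whole of $\PP_q$. Over a field, plethysms of all degrees exist if and only if either $q^2=1$, or the characteristic is zero and $q$ is not a root of unity.

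The construction has consequences that do not mention functors. For $\ell=p^r$, $d<p$ and every $e$, the Hecke algebra $\cH_{de}$ contains the wreath product $\cH_e^{\tn d}\rtimes\fS_d$ and is free over it (Corollary \ref{cor:wreath}). In the same range, plethysm by a Schur function of degree $d$ preserves positivity in the canonical basis of Fock space (Corollary \ref{cor:positive}).

The closest earlier work is that of Buciumas and Ko \cite{BK}. They define a composition by enlarging the category of outer functors, in a way that depends on the degree of the inner functor. The braided symmetric powers of Berenstein and Zwicknagl \cite{BZ} are defined by quadratic relations and are in general too small for (\ref{eq:pleth}). For example, the braided cube of the four-dimensional simple $U_q(\mathfrak{sl}_2)$-module has dimension $16$ instead of $20$.

Over $\CC[[q-1]]$ an action of $\fS_d$ on tensor powers is implicit in the work of Drinfeld \cite{Dr}, and the action for $d=2$ is his unitarized braiding. Quantizations of wreath products inside Hecke algebras were studied by Hu \cite{Hu} for $d=2$, and further in \cite{LNX}. The passage from symmetric group actions to operations follows Atiyah \cite{At}, and the relation between periodic braids and power sums is due to Rosso and Jones \cite{RJ}. To our knowledge the existence theorem at roots of unity and its converse are new.

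Over $\CC$ one range remains open, namely $4\le d<p$ when $\ell$ is not a prime power. The first such case is $\ell=35$, $d=4$. There we obtain the Schur functors only as formal differences, as discussed in Section \ref{sec:final}.

\section{Main definitions}

\subsection{Quantum polynomial functors}

Let $\cB_d$ be the braid group, with generators $\sigma_1,\dots,\sigma_{d-1}$. Let $\cH_d$ be the quotient of $\kk\cB_d$ in which the images $T_i$ of the generators satisfy $(T_i-q)(T_i+q^{-1})=0$. It acts on $V_n^{\tn d}$, where $V_n=\kk^n$, through the operator
\begin{equation}\label{eq:R}
v_i\tn v_j\mapsto
\begin{cases}
v_j\tn v_i & i<j,\\
q\,v_i\tn v_i & i=j,\\
v_j\tn v_i+(q-q^{-1})v_i\tn v_j & i>j.
\end{cases}
\end{equation}
An object $F$ of $\PP_q^d$ consists of finite projective $\kk$-modules $F(n)$, $n\ge0$, depending linearly and functorially on the maps in $\Hom_{\cH_d}(V_m^{\tn d},V_n^{\tn d})$. We write $I$ for the functor $n\mapsto V_n$ and $\Gamma^e\subset I^{\tn e}$ for the divided power, and we put $\Gamma^\alpha=\Gamma^{\alpha_1}\tn\cdots\tn\Gamma^{\alpha_n}$. We use the following facts from \cite[\S\S 3--5]{HY}.
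\begin{enumerate}
\item[(F1)] $\PP_q$ is braided monoidal, with $(F\tn G)(n)=F(n)\tn G(n)$. The braiding of $I\tn I$ is (\ref{eq:R}), and $\End(I^{\tn d})=\cH_d$.
\item[(F2)] $F(n)$ is the direct sum of the weight spaces $F(n)_\alpha=\Hom(\Gamma^\alpha,F)$. The $\Gamma^\alpha$ are projective, and every object is a quotient of a finite sum of them.
\end{enumerate}
The values of $\Gamma^\alpha$ are free direct summands of the values of $I^{\tn|\alpha|}$, and they commute with base change. If the Poincar\'e polynomial $\sum_{w\in\fS_e}q^{2\,\mathrm{len}(w)}$ is invertible, then $\Gamma^e$ is a direct summand of $I^{\tn e}$.

\begin{lemma}\label{lem:test}
Fix $e_1,\dots,e_d$, $n$ and $w\in\fS_d$. Let
$$
\phi:G_1(n)\tn\cdots\tn G_d(n)\to G_{w^{-1}(1)}(n)\tn\cdots\tn G_{w^{-1}(d)}(n)
$$
be linear maps which are natural in each $G_i\in\PP_q^{e_i}$. If $\phi$ vanishes for $G_i=I^{\tn e_i}$, then it vanishes identically.
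\end{lemma}

\begin{proof}
It vanishes on tuples of subfunctors $\Gamma^\alpha$, hence on tuples of direct sums of these, and hence on tuples of their quotients.
\end{proof}

\begin{lemma}\label{lem:sign}
There is an equivalence $\PP_q\simeq\PP_{-q}$ which preserves weight spaces and, up to natural isomorphism, tensor products.
\end{lemma}

\begin{proof}
Let $D_d$ multiply $v_{i_1}\tn\cdots\tn v_{i_d}$ by $-1$ to the number of inversions of $(i_1,\dots,i_d)$. Conjugation by $D_d$ takes the operator $T_i$ for $q$ to the operator $-T_i$ for $-q$. It therefore identifies the spaces $\Hom_{\cH_d}(V_m^{\tn d},V_n^{\tn d})$ for the two parameters, and it fixes the projections onto weight spaces.

We have $D_{a+b}=(D_a\tn D_b)\varepsilon$, where $\varepsilon$ acts on the tensor product of the weight spaces $\alpha$ and $\beta$ by $(-1)^{\sum_{i>j}\alpha_i\beta_j}$. The same signs on $F(n)\tn G(n)$ give the isomorphism of tensor products.
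\end{proof}

\subsection{Characters and plethysms}

Let $\Lambda=\bigoplus_d\Lambda^d$ be the ring of symmetric functions over $\ZZ$, with Schur functions $s_\la$, complete functions $h_k$ and power sums $\ps_k$. The plethysm $f[g]$ is obtained by writing $f$ in the power sums and replacing $\ps_k$ by $g(x_1^k,x_2^k,\dots)$. We use the same rule when $g$ has complex coefficients.

Suppose that $\kk$ is a field. The \textbf{character} of $F$ is the element $\ch F\in\Lambda$ whose coefficient of $x^\alpha$ is $\dim F(n)_\alpha$. Thus $\ch\Gamma^e=h_e$. If $\kk=\CC$ and $\phi$ is an endomorphism of $F$, we define $\ch\phi$ in the same way, using the traces of $\phi$ on the weight spaces.

Let $\ell$ be the order of $q^2$ in $\kk^\times$. The following facts about $q$-Schur algebras can be found in \cite[Chapters 3 and 4]{Do}.
\begin{enumerate}
\item[(F3)] The simple objects $L_\la$ are indexed by partitions, they are absolutely simple, and their characters form a basis of $\Lambda$. If $d<\ell\le\infty$, or if $q=1$ and the characteristic is zero, then $\PP_q^d$ is semisimple and $\ch L_\la=s_\la$ in degree $d$.
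\item[(F4)] If $1<\ell<\infty$, then $\ch L_{\ell\la}=\ps_\ell[\ch\bar L_\la]$, where $\bar L_\la$ is the simple object of $\PP_1$ over $\kk$. In particular $\ch L_{(\ell)}=\ps_\ell$.
\end{enumerate}

\begin{definition}
Let $\kk$ be a field. A \textbf{plethysm of degree $d$} is a functor $\circ:\PP_q^d\times\PP_q\to\PP_q$ such that
\begin{enumerate}
\item[(P1)] $F\circ G$ is $\kk$-linear and exact in $F$;
\item[(P2)] $I^{\tn d}\circ G\cong G^{\tn d}$, naturally in $G$;
\item[(P3)] $\ch(F\circ G)=(\ch F)[\ch G]$.
\end{enumerate}
\end{definition}

A \textbf{transformation of type $w\in\fS_d$} is a family of morphisms
$$
G_1\tn\cdots\tn G_d\to G_{w^{-1}(1)}\tn\cdots\tn G_{w^{-1}(d)}
$$
in $\PP_q$ which is natural in each $G_i$. Every braid with permutation $w$ defines one. For a subgroup $K\le\fS_d$, a \textbf{$K$-symmetry} is a choice of transformations $s(w)$ of type $w$, for $w\in K$, such that $s(1)=1$ and $s(ww')=s(w)s(w')$.

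We write $\pi(w)$ for the ordinary permutation of the factors of $G_1(n)\tn\cdots\tn G_d(n)$. It is natural in the $G_i$ and preserves weights, but in general it is not a morphism in $\PP_q$.

\section{Symmetric groups and completed braid algebras}\label{sec:sections}

Fix $N\ge1$, put $Z=\ZZ[1/N!]$, and let $d\le N$. The algebra $Z\cB_d$ is graded by $\fS_d$. The kernel $J$ of $Z\cB_d\to Z\fS_d$ is a homogeneous ideal, generated by the elements $\beta-1$ with $\beta$ a pure braid. Hence the completion
$$
A_d=\varprojlim_j Z\cB_d/J^j
$$
is also graded, say $A_d=\bigoplus_wA_{d,w}$. Let $U_d$ be the set of elements which, for some $w\in\fS_d$, lie in $A_{d,w}$ and map to $w$ in $Z\fS_d$. By completeness $U_d$ is a group, and it surjects onto $\fS_d$.

The next statement is a form of the Schur--Zassenhaus theorem.

\begin{proposition}\label{prop:section}
Let $K\le\fS_d$. There is a homomorphism $K\to U_d$ lifting the inclusion, and any two such homomorphisms are conjugate by an element of the kernel of $U_d\to\fS_d$.
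\end{proposition}

\begin{proof}
Let $U^{(j)}$ be the normal subgroup of elements of $U_d$ which are congruent to $1$ modulo $J^j$. Then $U_d/U^{(1)}=\fS_d$ and $U_d=\varprojlim U_d/U^{(j)}$. The quotient $Q_j=U^{(j)}/U^{(j+1)}$ is isomorphic to the identity component of the graded $Z$-module $J^j/J^{j+1}$. Since $|K|$ is invertible in $Z$, we have $H^1(K,Q_j)=H^2(K,Q_j)=0$.

The vanishing of $H^2$ lets us lift a homomorphism from $U_d/U^{(j)}$ to $U_d/U^{(j+1)}$, and we pass to the limit. The vanishing of $H^1$ shows that two lifts which agree modulo $U^{(j)}$ agree modulo $U^{(j+1)}$ after conjugation by some $u_j\in U^{(j)}$. The product $\cdots u_2u_1$ converges and conjugates one lift to the other.
\end{proof}

We call such a homomorphism a \textbf{section} over $K$. Juxtaposition $\cB_a\times\cB_b\to\cB_{a+b}$ and cabling $\cB_a\to\cB_{ab}$ take pure braids to pure braids. They therefore extend to the completions, provided that the number of strands is at most $N$.

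\begin{lemma}\label{lem:action}
Let $\kk$ be a commutative $\cR_N$-algebra. The action of braids on tensor products in $\PP_q$ extends to $A_d$, with $A_{d,w}$ acting by transformations of type $w$. The extension is compatible with products, juxtaposition and cabling.
\end{lemma}

\begin{proof}
First take $\kk=\cR_N$. For $m\ge0$ put
$$
X_m=\bigoplus_{e_1+\cdots+e_d=m}I^{\tn e_1}\tn\cdots\tn I^{\tn e_d}.
$$
The group $\cB_d$ acts on $X_m$. By (F1), $\End(X_m)$ is a finite free $\cR_N$-module. Pure braids act as the identity modulo $q-1$, so $J^j$ acts by multiples of $(q-1)^j$. Thus the action extends to $A_d$ by continuity.

The ring $\cR_N$ is Noetherian and complete, so every submodule of $\End(X_m)$ is closed. Hence $x\in A_{d,w}$ acts on $X_m$ in the same way as some \emph{finite} $\cR_N$-linear combination $x_m$ of braids with permutation $w$.

Now let $\kk$ be arbitrary. On a tuple of homogeneous objects of total degree $m$, let $x$ act by $x_m$. By Lemma \ref{lem:test}, independence of the choice of $x_m$ and the three compatibilities can be checked on tuples of tensor powers of $I$. There they follow by base change from $\cR_N$. Over $\cR_N$ they hold for braids, and so for all elements by continuity.
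\end{proof}

Choose a section $s_d$ over $\fS_d$ for each $d\le N$. By the lemma it defines an $\fS_d$-symmetry of $\PP_q$ over any $\cR_N$-algebra.

\begin{proposition}\label{prop:flat}
For every $G\in\PP_q$ there is a weight-preserving linear automorphism $u$ of $G(n)^{\tn d}$ such that $s_d(w)u=u\pi(w)$ for all $w\in\fS_d$.
\end{proposition}

\begin{proof}
On $G_1(n)\tn\cdots\tn G_d(n)$ define
$$
u=\frac1{d!}\sum_{w\in\fS_d}s_d(w)\pi(w)^{-1}.
$$
This endomorphism is natural in each $G_i$, preserves weights, and satisfies $s_d(w)u=u\pi(w)$. It remains to show that it is invertible, and we may take the $G_i$ homogeneous.

Over $\cR_N$, and for $G_i=I^{\tn e_i}$, we have $u\equiv1$ modulo $q-1$. So its characteristic polynomial $\chi$ has invertible constant term. By base change and Lemma \ref{lem:test}, $\chi(u)=0$ over $\kk$ for all $G_i\in\PP_q^{e_i}$. Hence $u$ is invertible.
\end{proof}

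\section{Construction of quantum plethysm}

Let $\kk$ be a commutative $\cR_N$-algebra and let $d\le N$. The action of $s_d$ on $I^{\tn d}$ gives an algebra map $\kk\fS_d\to\cH_d$. Over $\cR_N$ this map is the identity modulo $q-1$, so it is an isomorphism. It is therefore an isomorphism over $\kk$.

For $e\le d$ the Poincar\'e polynomial of $\fS_e$ is congruent to $e!$, and hence is invertible. By (F2), $I^{\tn d}$ is then a projective generator of $\PP_q^d$. Consequently
$$
F\mapsto M_F:=\Hom(I^{\tn d},F)
$$
is an equivalence from $\PP_q^d$ to the category of right $\kk\fS_d$-modules which are finite projective over $\kk$. Such modules are projective over $\kk\fS_d$, because $d!$ is invertible. For such a module $M$ put
$$
E_M(G)=M\tn_{\kk\fS_d}G^{\tn d},
$$
where $\fS_d$ acts on $G^{\tn d}$ through $s_d$. The inverse equivalence is $M\mapsto E_M(I)$. We define
$$
F\circ G:=E_{M_F}(G).
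$$
Let $F^{\rm cl}$ be the strict polynomial functor $V\mapsto M_F\tn_{\kk\fS_d}V^{\tn d}$. By Proposition \ref{prop:section}, different sections give isomorphic functors $\circ$.

\begin{theorem}\label{thm:main}
Let $\kk$ be a commutative $\cR_N$-algebra. Let $F,F'$ be homogeneous of degrees $a,b\le N$, and let $G,G'\in\PP_q$ be arbitrary.
\begin{enumerate}
\item[(1)] $F\circ G$ is linear and exact in $F$. We have $I^{\tn a}\circ G\cong G^{\tn a}$ and $F\circ I\cong F$.
\item[(2)] $(F\circ G)(n)\cong F^{\rm cl}(G(n))$ as $\kk$-modules graded by weights. If $q=1$ in $\kk$, then $\circ$ is the composition of strict polynomial functors.
\item[(3)] If $a+b\le N$, then $(F\tn F')\circ G\cong(F\circ G)\tn(F'\circ G)$.
\item[(4)] If $ab\le N$, then $(F\circ F')\circ G\cong F\circ(F'\circ G)$.
\item[(5)] $\Gamma^a\circ(G\oplus G')\cong\bigoplus_{i+j=a}(\Gamma^i\circ G)\tn(\Gamma^j\circ G')$.
\end{enumerate}
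The isomorphisms in (1), (3), (4) and (5) are natural. If $\kk$ is a field, then $\circ$ is a plethysm in each degree at most $N$.
\end{theorem}

\begin{proof}
Part (1) follows from the definition. The first statement of (2) is Proposition \ref{prop:flat}. If $q=1$ in $\kk$, then $s_a(w)=\pi(w)$ on tensor powers of $I$, and hence on all objects by Lemma \ref{lem:test}. This gives the second statement. Over a field, (2) gives $\ch(F\circ G)=(\ch F^{\rm cl})[\ch G]$. Taking $G=I$ shows that $\ch F^{\rm cl}=\ch F$, which proves (P3).

Write $M=M_F$ and $M'=M_{F'}$. The juxtaposition of $s_a$ and $s_b$ is a section over $\fS_a\times\fS_b$. By Proposition \ref{prop:section} it is conjugate to the restriction of $s_{a+b}$. The conjugating element is a transformation of type $1$, and it induces a natural isomorphism
$$
E_M(G)\tn E_{M'}(G)\cong E_{M''}(G),\qquad M''=\Ind_{\fS_a\times\fS_b}^{\fS_{a+b}}(M\tn M').
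$$
Taking $G=I$ identifies $M''$ with $M_{F\tn F'}$. This proves (3).

For (4), let $\kappa:A_a\to A_{ab}$ be cabling. If $x$ is a braid with permutation $w$ and $y_1,\dots,y_a\in\cB_b$, then
$$
\kappa(x)(y_1\tn\cdots\tn y_a)=(y_{w^{-1}(1)}\tn\cdots\tn y_{w^{-1}(a)})\kappa(x).
$$
By linearity and continuity this holds for $x\in A_{a,w}$ and $y_i\in A_b$. Therefore
$$
(w_1,\dots,w_a;w)\mapsto\big(s_b(w_1)\tn\cdots\tn s_b(w_a)\big)\kappa(s_a(w))
$$
is a section over the wreath product $K=\fS_b\wr\fS_a$.

Since $s_a(w)$ is natural in each variable, it acts on
$$
E_{M'}(G)^{\tn a}=M'^{\tn a}\tn_{\kk\fS_b^a}G^{\tn ab}
$$
by permuting the copies of $M'$ and applying $\kappa(s_a(w))$. Hence $E_M(E_{M'}(G))=(M\tn M'^{\tn a})\tn_{\kk K}G^{\tn ab}$, with $K$ acting through the section above. This section is conjugate to the restriction of $s_{ab}$, so
$$
E_M(E_{M'}(G))\cong E_{M''}(G),\qquad M''=\Ind_K^{\fS_{ab}}(M\tn M'^{\tn a}).
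$$
Taking $G=I$ identifies $M''$ with $M_{F\circ F'}$, and (4) follows.

Finally, $M_{\Gamma^a}$ is the trivial module. Indeed, over $\cR_N$ it has rank one and is trivial modulo $q-1$. Since $s_a(w)$ has type $w$, the part of $(G\oplus G')^{\tn a}$ with $i$ factors $G$ and $j$ factors $G'$ is induced from the $\fS_i\times\fS_j$-object $G^{\tn i}\tn G'^{\tn j}$. Taking coinvariants and using the conjugacy from the proof of (3) gives (5).
\end{proof}

\begin{corollary}\label{cor:primepower}
Let $\kk=\CC$ and let $q^2$ have order $p^r$, where $p$ is prime and $r\ge1$. Then $\PP_q$ has plethysms in all degrees less than $p$, and they satisfy (1), (3), (4) and (5) of Theorem \ref{thm:main} with $N=p-1$.
\end{corollary}

\begin{proof}
For $p=2$ there is nothing to prove. Otherwise, by Lemma \ref{lem:sign}, we may assume that $q$ has order $p^r$. Let $\zeta$ be a primitive $p^r$-th root of unity over $\QQ_p$. Then $\zeta-1$ is topologically nilpotent and $(p-1)!$ is a unit of $\ZZ_p$. So evaluation at $\zeta$ is a homomorphism $\cR_{p-1}\to\ZZ_p[\zeta]$. Choose a field embedding $\QQ_p(\zeta)\to\CC$ sending $\zeta$ to $q$, and apply Theorem \ref{thm:main}.
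\end{proof}

We record two further consequences.

\begin{corollary}\label{cor:wreath}
Let $\kk$ be a commutative $\cR_d$-algebra, or let $\kk=\CC$ with $q^2$ of order $p^r$ and $d<p$. For every $e\ge1$ the parabolic embedding $\cH_e^{\tn d}\to\cH_{de}$ extends to an embedding
$$
\cH_e^{\tn d}\rtimes\fS_d\to\cH_{de},
$$
where $\fS_d$ permutes the tensor factors. Moreover $\cH_{de}$ is free over this subalgebra.
\end{corollary}

\begin{proof}
The Hecke algebras for $q$ and $-q$ are identified by $T_i\mapsto-T_i$. By base change it is therefore enough to work over $\cR_d$. The action of $s_d(w)$ on $(I^{\tn e})^{\tn d}$ is an element of $\cH_{de}$. By naturality, conjugation by this element permutes the factors of $\cH_e^{\tn d}$ according to $w$.

This defines the homomorphism. Modulo $q-1$ it is the inclusion of the group algebra of $\fS_e\wr\fS_d$. By Nakayama's lemma and a comparison of ranks, lifts of coset representatives form a basis of $\cH_{de}$ over $\cH_e^{\tn d}\rtimes\fS_d$.
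\end{proof}

\begin{corollary}\label{cor:positive}
Let $\kk=\CC$, let $q^2$ have order $p^r$, and let $|\mu|<p$. If $P\in\PP_q$ is projective, then $s_\mu[\ch P]$ is a nonnegative integral combination of characters of indecomposable projective objects. If $L$ is simple, then $s_\mu[\ch L]$ is a nonnegative integral combination of characters of simple objects.
\end{corollary}

\begin{proof}
The function $s_\mu[\ch G]$ is the character of $L_\mu\circ G$, which is a summand of $G^{\tn|\mu|}$. Tensor products of projective objects are projective by (F2).
\end{proof}

By \cite{VV}, the characters of the indecomposable projectives are, up to transposing partitions, the specializations at $1$ of the Leclerc--Thibon canonical basis of the Fock space of $\widehat{\mathfrak{sl}}_{p^r}$. So Corollary \ref{cor:positive} is a family of inequalities involving plethysm coefficients and parabolic Kazhdan--Lusztig polynomials.

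\section{Arbitrary roots of unity}\label{sec:arbitrary}

In this section $\kk=\CC$ and $q^2$ has finite order $\ell>1$. By Lemma \ref{lem:sign} we may assume that the order of $q$ has the same prime factors as $\ell$.

\subsection{Periodic braids}

Let $\phi$ be a transformation of type $w$. If the tuple $(G_1,\dots,G_d)$ takes a constant value $G_c$ on each cycle $c$ of $w$, then $\phi$ is an endomorphism of $G_1\tn\cdots\tn G_d$. We say that $\phi$ is \textbf{flat} if for all such tuples
\begin{equation}\label{eq:flat}
\ch\phi=\prod_c\ps_{|c|}[\ch G_c].
\end{equation}
The right side is the character of $\pi(w)$. A $K$-symmetry is flat if all its members are.

\begin{lemma}\label{lem:additive}
It suffices to check (\ref{eq:flat}) when every $G_c$ is of the form $\Gamma^\la$.
\end{lemma}

\begin{proof}
Let $0\to G'\to G_c\to G''\to0$ be exact. Filter the tensor product by the number of factors in the cycle $c$ which lie in $G'$. By naturality $\phi$ preserves this filtration, and on the associated graded object it is the map $\phi$ for $G'\oplus G''$.

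There it permutes the summands obtained by choosing $G'$ or $G''$ in each position of $c$. Only the two constant choices are fixed, so only they contribute to the trace. Thus the left side of (\ref{eq:flat}) is additive in each $G_c$, and so is the right side. The classes of the $\Gamma^\la$ span the Grothendieck group, by (F3).
\end{proof}

Let $\Theta_d\in\cB_d$ be the full twist. It is a central pure braid.

\begin{proposition}\label{prop:periodic}
Let $\beta\in\cB_d$ satisfy $\beta^k=\Theta_d$, where $\gcd(k,\ell)=1$. In each total degree there is a polynomial $g$ such that $\rho=\beta g(\Theta_d)$ satisfies $\rho^k=1$, and all powers of $\rho$ are flat. The eigenvalues of $\Theta_d$ and of $g(\Theta_d)$ are powers of $q$.
\end{proposition}

\begin{proof}
Fix the total degree $m$. We work first over $\CC[v^{\pm1}]$, with parameter $v^k$ in place of $q$. On $I^{\tn e_1}\tn\cdots\tn I^{\tn e_d}$ the braid $\Theta_d$ acts by
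$$
\Theta_m(\Theta_{e_1}\tn\cdots\tn\Theta_{e_d})^{-1}\in\cH_m .
$$
Over $\CC(v)$ the two factors commute and are diagonalizable, with eigenvalues that are powers of $v^k$ \cite[Theorem 9.2.2]{GP}. So there is a finite set $C\subset\ZZ$ such that $\prod_{c\in C}(\Theta_d-v^{kc})=0$ on all these objects. By Lemma \ref{lem:test} this identity holds on all tuples of total degree $m$, after any base change.

Let $R$ be obtained from $\CC[v^{\pm1}]$ by inverting the Laurent polynomials
$$
u_{cc'}=\frac{v^{kc}-v^{kc'}}{v^c-v^{c'}},\qquad c,c'\in C,\ c<c'.
$$
Let $v_0$ be the power of $q$ with $v_0^k=q$. Raising to the $k$-th power is injective on the group generated by $q$. Therefore the $u_{cc'}$ vanish neither at $v=v_0$ nor at $v=1$, and both are points of $R$.

The homomorphism
$$
R[x]\Big/\prod_{c\in C}(x-v^{kc})\longrightarrow R[y]\Big/\prod_{c\in C}(y-v^c),\qquad x\mapsto y^k,
$$
has determinant $\prod u_{cc'}$, a ratio of Vandermonde determinants. It is therefore an isomorphism. Let $g(x)$ be the preimage of $y^{-1}$. Then $xg(x)^k=1$ and $g(v^{kc})=v^{-c}$. It follows that $\rho=\beta g(\Theta_d)$ satisfies $\rho^k=1$ over $R$. Specializing at $v_0$ gives the polynomial of the statement and the assertion about eigenvalues.

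Now take a tuple of objects $\Gamma^\la$ on which $\rho^j$ is an endomorphism. These objects are defined over $R$. The trace of $\rho^j$ on a weight space is an element of $R$ which is a sum of roots of unity, so it is constant. At $v=1$ we have $\Theta_d=1$ and $g(1)=1$, so $\rho^j$ is the ordinary permutation of factors. Hence (\ref{eq:flat}) holds at $v=v_0$ for these tuples, and Lemma \ref{lem:additive} completes the proof.
\end{proof}

Taking $d=k$ and $\beta=\sigma_1\cdots\sigma_{k-1}$, we obtain a flat symmetry for the cyclic group generated by a $k$-cycle whenever $\gcd(k,\ell)=1$.

\subsection{Squares and cubes}

\begin{theorem}\label{thm:cubes}
If $d\le3$ and $\gcd(\ell,d!)=1$, then $\PP_q$ has a plethysm of degree $d$.
\end{theorem}

\begin{proof}
It suffices to find an action of $\fS_d$ on $G^{\tn d}$, natural in $G$, such that each weight space is isomorphic to the same weight space with the action $\pi$. Indeed $d<\ell$, so by (F3) we can then put
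$$
F\circ G=\bigoplus_{\mu\vdash d}\Hom(L_\mu,F)\tn\Hom_{\fS_d}(S^\mu,G^{\tn d}),
$$
where $S^\mu$ is the Specht module. For $d=2$ such an action is given by Proposition \ref{prop:periodic}.

Let $d=3$ and fix $m$. Let $A$ be the image of $\CC\cB_3$ in the algebra of natural endomorphisms of the degree $m$ part of $G^{\tn3}$. It is finite-dimensional by Lemma \ref{lem:test}. Applying Proposition \ref{prop:periodic} to $\sigma_1\sigma_2\sigma_1$ and to $\sigma_1\sigma_2$, we get $\tau,\rho\in A$ with $\tau^2=\rho^3=1$.

Let $\omega$ be a primitive cube root of unity. For a finite-dimensional $A$-module $Y$, let $a_\pm(Y)$ be the dimension of the $\pm1$-eigenspace of $\tau$, and let $b(Y)$ be the dimension of the $\omega$-eigenspace of $\rho$. We claim that
\begin{equation}\label{eq:ineq}
b(Y)\le a_\pm(Y)\qquad\text{for every simple }Y .
\end{equation}

On a simple module $\Theta_3$ is a scalar. So $\tau$ and $\rho$ are nonzero scalar multiples of two braids which generate $\cB_3$. If $\dim Y>1$ they have no common eigenvector. Hence $b+a_\mp\le\dim Y=a_++a_-$, which is (\ref{eq:ineq}). (This inequality for representations of the modular group is well known; see \cite{We}.)

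If $\dim Y=1$, then $\sigma_1$ and $\sigma_2$ act by the same scalar. So $\sigma_1\sigma_2$ acts as $\sigma_1^2=\Theta_2\tn1$ does, that is, by a power of $q$. Thus $\rho$ acts by a power of $q$ whose cube is $1$. Since $3\nmid\ell$ we get $\rho=1$ and $b(Y)=0$. This proves the claim.

Make each simple module $Y$ into a representation of $\fS_3$ in which the trivial, sign and two-dimensional representations have multiplicities
\begin{equation}\label{eq:mult}
a_+(Y)-b(Y),\qquad a_-(Y)-b(Y),\qquad b(Y).
\end{equation}
These numbers are nonnegative and give the correct total dimension. We obtain a homomorphism $\CC\fS_3\to A/\operatorname{rad}A$, which lifts to $A$ by Wedderburn's principal theorem. Doing this for all $m$ gives a natural action of $\fS_3$ on $G^{\tn3}$.

The functions $a_\pm$ and $b$ are additive, so (\ref{eq:mult}) gives the multiplicities in every $A$-module, and in particular in every weight space of $G^{\tn3}$. On such a space the powers of $\tau$ and $\rho$ have the same traces as the corresponding permutations, by flatness. Hence (\ref{eq:mult}) also gives the multiplicities for the action $\pi$.
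\end{proof}

\subsection{Operations of arbitrary degree}

A \textbf{tensor operation} of degree $d$ is a functor $E:\PP_q\to\PP_q$ which is a direct summand of a finite sum of copies of $G\mapsto G^{\tn d}$. We say that $E$ \textbf{realizes} $f\in\Lambda^d$ if $\ch E(G)=f[\ch G]$ for all $G$.

Suppose that $K\le\fS_d$ has a flat symmetry and that $M$ is a finite-dimensional $K$-module. By (\ref{eq:flat}), the operation $G\mapsto M\tn_{\CC K}G^{\tn d}$ realizes the Frobenius characteristic of $\Ind_K^{\fS_d}M$.

\begin{lemma}\label{lem:wreath}
If $K\le\fS_a$ and $K'\le\fS_b$ have flat symmetries, then so do $K\times K'\le\fS_{a+b}$ and $K'\wr K\le\fS_{ab}$.
\end{lemma}

\begin{proof}
Call the symmetries $s$ and $s'$. For the product, take $s\tn s'$. For the wreath product, divide the $ab$ objects into $a$ blocks, with tensor products $Y_1,\dots,Y_a$. To $(w_1,\dots,w_a;w)$ assign
$$
\phi=\big(s'(w_1)\tn\cdots\tn s'(w_a)\big)s(w).
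$$
This is a symmetry, by the naturality of $s$.

Suppose that the tuple is constant on the cycles of $(w_1,\dots,w_a;w)$. Let $c$ be a cycle of $w$. Composing the maps $s'(w_i)$ around $c$ gives an automorphism $\phi_c=s'(w_c)$ of finite order of one of the $Y_i$, which we call $Y_c$. Conjugate $\phi$ by a tensor product of isomorphisms. We may then assume that all objects on $c$ equal $Y_c$, that one of the maps on $c$ is $\phi_c$, and that the others are identities.

Decompose $Y_c$ into eigenobjects of $\phi_c$. The only summands that contribute to the trace are those with the same eigenobject in all positions of each cycle. Flatness of $s$ therefore gives
$$
\ch\phi=\prod_c\ps_{|c|}[\ch\phi_c].
$$
Now apply the flatness of $s'$. The cycles of $(w_1,\dots,w_a;w)$ correspond to pairs $(c,c')$, where $c'$ is a cycle of $w_c$, and have length $|c||c'|$. So we obtain (\ref{eq:flat}).
\end{proof}

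\begin{proposition}\label{prop:virtual}
Every $f\in\Lambda^d\cap\QQ[\ps_k:\gcd(k,\ell)=1]$ is a difference of two functions realized by tensor operations.
\end{proposition}

\begin{proof}
Let $K\le\fS_d$ be nilpotent, of order prime to $\ell$. Each point stabilizer is joined to $K$ by a chain of subgroups, each normal of prime index in the next. So a conjugate of $K$ lies in a direct product of iterated wreath products of cyclic groups whose orders are prime to $\ell$. By Proposition \ref{prop:periodic} and Lemma \ref{lem:wreath}, that conjugate has a flat symmetry. Thus every character induced from $K$ is realized.

The function $f$ corresponds to a virtual character $\chi$ of $\fS_d$ which vanishes on all elements whose order is not prime to $\ell$. By Brauer's induction theorem, $1=\sum_i\Ind_{E_i}^{\fS_d}\eta_i$ for some nilpotent subgroups $E_i$ and virtual characters $\eta_i$. Hence
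$$
\chi=\sum_i\Ind_{E_i}^{\fS_d}\psi_i,\qquad\psi_i=\eta_i\cdot\chi|_{E_i}.
$$
Write $E_i=K_i\times K_i'$, where $|K_i|$ is prime to $\ell$ and every prime factor of $|K_i'|$ divides $\ell$. Then $\psi_i$ vanishes outside $K_i$. So it is induced from the class function
$$
x\mapsto\frac1{|K_i'|}\sum_{y\in K_i'}\psi_i(xy)
$$
on $K_i$. This class function is a virtual character, obtained by taking $K_i'$-invariants. Therefore $\chi$ is an integral combination of characters induced from the groups $K_i$.
\end{proof}

\section{Obstructions and classification}

Until Theorem \ref{thm:all} we keep $\kk=\CC$, with $q^2$ of finite order $\ell>1$. The following lemma is known. It is a consequence of Ram's Frobenius formula \cite{Ra}, whose proof we recall.

\begin{lemma}\label{lem:ram}
The character of every direct summand of $I^{\tn m}$ lies in $\QQ[\ps_j:\ell\nmid j]$.
\end{lemma}

\begin{proof}
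The character of a summand is $\ch\epsilon$ for an idempotent $\epsilon\in\cH_m$, and $\ch$ vanishes on commutators. Put $\gamma_k=T_{k-1}\cdots T_1\in\cH_k$. Modulo commutators, $\cH_m$ is spanned by the elements $\gamma_{k_1}\tn\cdots\tn\gamma_{k_r}$ with $\sum k_i=m$ \cite[\S 8.2]{GP}. So it suffices to consider $\ch\gamma_k$.

By (\ref{eq:R}), the diagonal entry of $\gamma_k$ at $v_{i_1}\tn\cdots\tn v_{i_k}$ is zero unless $i_1\ge\cdots\ge i_k$. In that case it is $q^{k-r}(q-q^{-1})^{r-1}$, where $r$ is the number of distinct indices. Therefore
$$
1+(q-q^{-1})\sum_{k\ge1}\ch(\gamma_k)t^k=\prod_i\frac{1-q^{-1}x_it}{1-qx_it}
=\exp\Big(\sum_{j\ge1}\frac{q^j-q^{-j}}{j}\,\ps_jt^j\Big).
$$
The terms with $\ell\mid j$ vanish, and $q-q^{-1}\neq0$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $p$ be a prime factor of $\ell$, put $e=\ell/p$, and let $f\in\Lambda^d$. Suppose that for every $G\in\PP_q^e$ the function $f[\ch G]$ is an integral combination of characters of direct summands of $G^{\tn d}$. Then $f\in\QQ[\ps_k:p\nmid k]$.
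\end{proposition}

\begin{proof}
Since $e<\ell$, every $G\in\PP_q^e$ is a sum of direct summands of $I^{\tn e}$. By Lemma \ref{lem:ram} and the Krull--Schmidt theorem,
$$
f[g]\in\QQ[\ps_j:\ell\nmid j]
$$
for every nonnegative integral combination $g$ of Schur functions of degree $e$. These $g$ are Zariski dense in $\Lambda^e\tn\QQ$, and $g\mapsto f[g]$ is a polynomial map. So the same conclusion holds for $g=\ps_e$. But $f[\ps_e]$ is obtained from $f$ by replacing each $\ps_k$ by $\ps_{ke}$, and $\ell\mid ke$ exactly when $p\mid k$.
\end{proof}

For example, when $\ell=4$ the indecomposable summands of $\Gamma^2\tn\Gamma^2$ have characters $s_4+s_{31}$ and $s_{22}$. So no summand has the character $h_2[h_2]=s_4+s_{22}$. When $\ell=3$ the two summands have characters $s_4+s_{22}$ and $s_{31}$, as Theorem \ref{thm:cubes} requires.

\begin{theorem}\label{thm:roots}
Let $\kk=\CC$, let $q^2$ have finite order $\ell>1$, and let $p$ be the least prime factor of $\ell$.
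\begin{enumerate}
\item[(1)] If $d\ge p$, then $\PP_q$ has no plethysm of degree $d$.
\item[(2)] If $d<p$, and either $\ell$ is a power of $p$ or $d\le3$, then $\PP_q$ has a plethysm of degree $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Corollary \ref{cor:primepower} together with Theorem \ref{thm:cubes}. For (1), suppose that a plethysm exists.

If $p<\ell$, then $F=\Gamma^p\tn I^{\tn(d-p)}$ is a summand of $I^{\tn d}$. By (P1) and (P2), $F\circ G$ is a summand of $G^{\tn d}$. But $\ch F=h_p\ps_1^{d-p}$ involves $\ps_p$, so (P3) contradicts Proposition \ref{prop:obstruction}.

If $p=\ell$, take $F=L_{(\ell)}\tn I^{\tn(d-\ell)}$ and $G=L_{(\ell)}$. Let $w\in\fS_d$ be an $\ell$-cycle. By (P3) and (F4),
$$
\ch(F\circ G)=\ps_\ell\big[\ps_\ell\,\ps_1^{d-\ell}\big]=\sum_{\mu\vdash d}\chi^\mu(w)\ch L_{\ell\mu}.
$$
Since $\sum_\mu\chi^\mu(1)\chi^\mu(w)=0$ and the trivial character contributes $1$, some $\chi^\mu(w)$ is negative. This is impossible for a composition multiplicity.
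\end{proof}

Note that the proof of (1) does not use functoriality in $G$.

\begin{theorem}\label{thm:operations}
Let $\kk=\CC$ and let $q^2$ have finite order $\ell>1$. The subgroup of $\Lambda$ generated by the functions realized by tensor operations is
$$
\Lambda\cap\QQ[\ps_k:\gcd(k,\ell)=1].
$$
In particular, it contains $\Lambda^d$ if and only if $\gcd(\ell,d!)=1$.
\end{theorem}

\begin{proof}
One inclusion is Proposition \ref{prop:virtual}. The other is Proposition \ref{prop:obstruction}, applied to each prime factor of $\ell$.
\end{proof}

\begin{theorem}\label{thm:all}
Let $\kk$ be any field. Then $\PP_q$ has plethysms of all degrees if and only if either $q^2=1$, or $\kk$ has characteristic zero and $q$ is not a root of unity.
\end{theorem}

\begin{proof}
If $q^2=1$, use classical composition and Lemma \ref{lem:sign}.

Suppose that the characteristic is zero and $q$ is not a root of unity. By (F3) there is an equivalence $\Psi:\PP_1\to\PP_q$ of semisimple categories which preserves characters. The multilinear functors $\Psi(G_1\tn\cdots\tn G_d)$ and $\Psi G_1\tn\cdots\tn\Psi G_d$ are isomorphic on tuples of simple objects, and hence naturally isomorphic. So classical composition, transported along $\Psi$, is a plethysm in every degree.

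Suppose that $q^2$ has finite order $\ell>1$, so that $\ell\ne0$ in $\kk$. A plethysm of degree $\ell$ would give an object $L_{(\ell)}\circ L_{(\ell)}$ with character $\ps_\ell[\ps_\ell]$. By (F3) and (F4), $\ps_\ell$ would then be the character of a strict polynomial functor. That functor would have $\bar L_{(\ell)}$ as a composition factor. But $\bar L_{(\ell)}$ is the subfunctor of the symmetric power $S^\ell$ generated by $v_1^\ell$, and it contains $\ell v_1^{\ell-1}v_2\neq0$. The weight $(\ell-1,1)$ does not occur in $\ps_\ell$, a contradiction.

Finally suppose that $\kk$ has characteristic $p>0$ and $q$ is not a root of unity. Then $\kk$ is infinite and $\Gamma^p$ is a summand of $I^{\tn p}$. Given a plethysm of degree $p$, the functor
$$
V\mapsto\big(\Gamma^p\circ(I\tn V)\big)(1)
$$
on finite-dimensional vector spaces is a summand of $V\mapsto V^{\tn p}$. It is therefore the image of an idempotent $\epsilon\in\kk\fS_p$.

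Its dimension is a polynomial in $m=\dim V$ with leading term $\dim(\epsilon\kk\fS_p)\,m^p/p!$. By (P3) this polynomial is $\binom{m+p-1}{p}$. So $\kk\fS_p$ has a projective module of dimension one. This is impossible, since projective modules are free over a subgroup of order $p$.
\end{proof}

The last case, with $\kk=\mathbb F_p((q-1))$, shows that every prime $p\le N$ has to be inverted in Theorem \ref{thm:main}.

\section{Further remarks}\label{sec:final}

Hong and Yacobi proposed to look for a class of Yang--Baxter spaces which contains the standard ones and is closed under the outer functors \cite[\S 8]{HY}. Over $\QQ[[q-1]]$ one such class consists of all pairs $(V,R)$ with $R$ congruent to the flip modulo $q-1$. For such a pair, pure braids act on $V^{\tn d}$ as the identity modulo $q-1$, so $s_d$ acts. The module $M_F\tn_{\fS_d}V^{\tn d}$ then has the classical rank, and the cabled operator makes it a Yang--Baxter space of the same class.

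The difference from the braided powers of \cite{BZ} is that $s_d$ is chosen on all $d$ strands at once. Its restriction to a Young subgroup is only conjugate to the product of the smaller sections. For the same reason the isomorphisms of Theorem \ref{thm:main} involve choices, and we do not assert that they satisfy coherence conditions such as the pentagon axiom.

Theorem \ref{thm:roots} decides every degree when $\ell$ is a prime power or is divisible by $2$ or $3$. We expect that a plethysm of degree $d$ exists whenever $\gcd(\ell,d!)=1$, but we have not proved this when $\ell$ has several prime factors and $d\ge4$. In that case $q$ is not close to $1$ at any prime, so Section \ref{sec:sections} does not apply. Theorem \ref{thm:operations} still expresses each Schur function of degree $d$ as a difference of two tensor operations. What is missing is a positivity statement, like the inequality (\ref{eq:ineq}), which would allow the negative term to be cancelled.

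\end{document}
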